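# Decay Exponent of the Griffiths Phase in a Frozen Rydberg Facilitation Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facilitated excitations in a frozen Rydberg gas have been modeled as a susceptible-infected-susceptible (SIS) epidemic on an Erdős–Rényi network. Below the percolation threshold their density decays as $t^{-\nu}$, but the exponent has only been estimated. We determine it in the limits of strong driving and of low density, without mean-field or chain approximations. For mean degree $k<1$ and spreading rate $\lambda\to\infty$ we prove $\nu=(k-1-\ln k)/[\ln(\lambda/2)+o(1)]$, uniformly up to the percolation threshold. We also prove that the exponent exists for every $\lambda$ above the critical rate of a chain. At all rates we obtain an explicit lower bound on it, which becomes exact as $k\to0$. This bound remains valid with Rydberg blockade and facilitated de-excitation. For a network model containing both effects, we show that the Griffiths phase persists at strong driving.

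## I. Introduction

Under off-resonant laser driving, a Rydberg atom shifts the atoms in a thin shell around it into resonance. Excitations then spread like an infection and compete with spontaneous decay. Experiments in this regime have found signatures of self-organized criticality [1] and of a Griffiths phase [2,3], in which rare, long-lived regions cause power-law relaxation over a whole range of parameters [4].

Brady *et al.* [3] traced the Griffiths phase of the frozen gas to the network of atoms that lie in each other's facilitation shells. They approximated it by an Erdős–Rényi (ER) graph of mean degree $k=nV_s$, where $n$ is the density and $V_s$ the shell volume. From an SIS model with spreading rate $\lambda$ they estimated that the Rydberg density decays as $\rho\sim t^{-\nu}$ with

$$
\nu_{\rm est}=\frac{-\ln(1-e^{-k})}{\ln\lambda-1+1/\lambda}. \tag{1}
$$

The numerator treats each cluster as a chain, while the denominator comes from the lifetime of a fully connected population. Later work has addressed critical behavior and atomic motion [5].

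For the closely related contact process, Muñoz *et al.* [6] had argued that $\nu=(k-1-\ln k)/A(\lambda)$. They assumed a lifetime $e^{A(\lambda)s}$ for clusters of $s$ sites and left $A$ undetermined. Rigorous work has established polynomially slow relaxation on diluted graphs [7] and exponential or nearly exponential lifetimes on finite trees [8,9]. For $k>1$ and small $\lambda$, strings of hubs give a survival time $N^{\lambda^{2+o(1)}}$ on ER graphs with $N$ sites [10]. The lifetime of a large star is known precisely [11], and graphs with up to eight sites have been solved by computer algebra [12]. These results do not fix $\nu$, which depends on the lifetimes of large clusters of all shapes.

In the present paper we supply this information. We measure time in units of the Rydberg lifetime. In the SIS model an excited atom then decays at rate $1$, and a ground-state atom with $q$ excited neighbors is excited at rate $\lambda q$. All atoms are initially excited, and the network size is taken to infinity first. Let $\nu_-$ and $\nu_+$ be the lower and upper limits of $-\ln\rho(t)/\ln t$ as $t\to\infty$, and set

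$$
c=k-1-\ln k,\qquad \Lambda=\frac{(1+\lambda)^2}{1+2\lambda}. \tag{2}
$$

For $0<k<1$ we prove the following.

(i) For every $\lambda>0$,

$$
\frac{c}{\ln\Lambda}\le\nu_-\le\nu_+<\infty. \tag{3}
$$

(ii) If $\lambda$ exceeds the critical rate $\lambda_1\approx1.65$ of the infinite chain, the exponent exists: $\nu_-=\nu_+\equiv\nu$.

(iii) For $\lambda\to\infty$, with an error bound independent of $k$,

$$
\nu=\frac{k-1-\ln k}{\ln(\lambda/2)+O(\lambda^{-1/3}\ln^3\lambda)}. \tag{4}
$$

(iv) For $k\to0$ at any fixed $\lambda>0$,

$$
\nu_\pm=\frac{\ln(1/k)+O(\ln\ln(1/k))}{\ln\Lambda}. \tag{5}
$$

(v) The lower bound in Eq. (3) holds with arbitrary blockade and de-excitation. Suppose that stimulated transitions, in both directions, occur at rate $\lambda$ and require exactly one excited neighbor. Then all of Eq. (3) holds for sufficiently large $\lambda$.

Throughout, $C$ denotes numerical constants and $C_\lambda$ constants that depend only on $\lambda$.

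## II. Cluster Structure of the Frozen Network

The cluster of a given atom is a branching tree with Poissonian offspring of mean $k$. It has $s$ atoms with probability

$$
P_s=\frac{e^{-ks}(ks)^{s-1}}{s!}\simeq\frac{e^{-cs}}{\sqrt{2\pi}\,k\,s^{3/2}}. \tag{6}
$$

Given $s$, it is a uniformly random labeled tree with a uniformly random root [13].

We use the graphical construction of the SIS model [14]. Each atom carries Poissonian decay marks of rate $1$, and each link carries Poissonian arrows of rate $\lambda$ in each direction. Excitation travels forward in time and along arrows, and is stopped by marks. Adding links or initial excitations can only enlarge the excited set.

Let $S(t)$ be the survival probability and $\tau\ge1$ the mean extinction time of a fully excited cluster. Monotonicity gives $S(t+t')\le S(t)S(t')$ and hence $\tau\le t/[1-S(t)]$. Together with Markov's inequality $S(t)\le\tau/t$, this yields

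$$
1-t/\tau\le S(t)\le e^{1-t/(e\tau)}. \tag{7}
$$

A surviving cluster contains between $1$ and $s$ excitations, so

$$
\langle S(t)/s\rangle\le\rho(t)\le\langle S(t)\rangle, \tag{8}
$$

where the average is over clusters.

## III. Lifetime of a Cluster

### A. A bound for all shapes

We first show that every tree of $s$ atoms satisfies

$$
\tau\le4(2R+1)\Lambda^{s-1},\qquad R=\frac{2s}{\lambda}\ln\frac{4\Lambda}{\lambda}. \tag{9}
$$

The base $\Lambda$ is optimal. Jo [11, Theorem 2.1] proved that a star with $d\to\infty$ leaves has

$$
\tau_{\rm star}\simeq C_\lambda\,d^{-1/(1+2\lambda)}\Lambda^d. \tag{10}
$$

Thus stars have the largest exponential growth rate of the lifetime among all trees, at every $\lambda$.

Choose one decay mark on each atom $v$, at time $x_v$. We call this choice a *barrier* if, on every link with $x_u>x_v$, there is no arrow $u\to v$ during $(x_v,x_u)$. If a barrier lies at positive times, no atom $v$ is excited after $x_v$, because the first violation would require one of the excluded arrows.

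To construct a barrier, we extend the marks and arrows to all real times and choose a root. For an atom $w$ with parent $v$, let $W_w(x)$ be the interval from the last arrow $v\to w$ before $x$ to the first arrow $w\to v$ after $x$. The barrier condition on this link is $x_w\in W_w(x_v)$. The length $|W|$ of this interval is the sum of two independent exponential variables of rate $\lambda$, so

$$
\mathbb E\big[1-e^{-|W|}\big]=1-\Big(\frac{\lambda}{1+\lambda}\Big)^2=\frac1\Lambda. \tag{11}
$$

Starting from the leaves, define $Z_v$ as the set of times $x$ such that every child $w$ of $v$ has a mark in $W_w(x)\cap Z_w$. The probability $p_v$ that $x\in Z_v$ does not depend on $x$. The set $Z_w$, the interval $W_w(x)$ and the marks of $w$ are independent, and so are the contributions of different children. Concavity gives

$$
1-e^{-|W\cap Z|}\ge\frac{|W\cap Z|}{|W|}\big(1-e^{-|W|}\big), \tag{12}
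$$

and therefore

$$
p_v=\prod_w\mathbb E\big[1-e^{-|W_w\cap Z_w|}\big]\ge\prod_w\frac{p_w}{\Lambda}.
$$

Each link contributes one factor $1/\Lambda$, so $p_{\rm root}\ge\Lambda^{1-s}$.

It remains to confine the barrier in time. Fix the time at the root, without yet requiring a mark there, and let $g_e$ be the time difference across link $e$. The expected number of admissible choices of the other marks with $\sum_e|g_e|>R$ is

$$
\int_{\sum|g_e|>R}e^{-\lambda\sum|g_e|}\prod_e dg_e\le e^{-\lambda R/2}\Big(\frac4\lambda\Big)^{s-1}\le\tfrac12\Lambda^{1-s}.
$$

The root times that admit a choice with $\sum_e|g_e|\le R$ thus have density at least $\Lambda^{1-s}/2$. By Eq. (12), the root has a mark at such a time in $[R,R+1]$ with probability at least $\Lambda^{1-s}/4$. The whole barrier then lies in $[0,2R+1]$, and Eq. (7) gives Eq. (9).

Clusters with $s\le(1-\epsilon)\ln t/\ln\Lambda$ consequently contribute less than any power of $t$ to Eq. (8). By Eq. (6), the remaining clusters have total weight $t^{-(1-\epsilon)c/\ln\Lambda+o(1)}$. This proves the lower bound in Eq. (3).

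### B. Joining clusters

Lower bounds on lifetimes follow from the fact that they nearly multiply. Consider a tree of $s$ atoms in which any single excitation reaches any prescribed atom within a time $u\ge1$ with probability at least $h$. If the tree contains disjoint subtrees with lifetimes $\tau_i$, then

$$
\tau\ge\prod_i\frac{\tau_i}{B},\qquad B=\big[C(1+\lambda)us/h\big]^{12}. \tag{13}
$$

Schapira and Valesin [9] proved an inequality of this form at fixed $\lambda>\lambda_1$. We need it at every rate and with control of the dependence on $\lambda$, and we prove this version in Appendix A.

We apply it in two situations.

(a) For $\lambda>\lambda_1$ there is $h>0$ such that an excitation crosses a chain of any length $\ell$ within time $\ell/h$ with probability at least $h$ [9, Lemma 2.4]. Hence $\ln B\le C_\lambda\ln 2s$ for every tree. By monotonicity the same $h$ works for all $\lambda\ge3$, so in that range $\ln B\le C\ln(\lambda s)$.

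(b) At any $\lambda>0$, a link is crossed within unit time with probability at least $h_1=\lambda(1-e^{-1-\lambda})/(1+\lambda)$. For a tree of diameter $D$ we can take $u=D$ and $h=h_1^D$. If $D\le2+2\log_2s$, then again $\ln B\le C_\lambda\ln2s$.

Now suppose that a tree consists of $m$ blocks of $s$ atoms, each with $\ln\tau\ge y$. Suppose also that it can be split recursively into subtrees of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ blocks, with (a) or (b) applying at each stage. Stage $j$ splits at most $2^j$ subtrees, each of at most $2^{1-j}m$ blocks. Since

$$
\sum_{2^j<m}2^j\ln(2^{2-j}ms)\le Cm\ln2s, \tag{14}
$$

the whole tree has

$$
\ln\tau\ge m\,(y-C_\lambda\ln2s). \tag{15}
$$

## IV. Decay Exponent of the Network

### A. Low-density limit

Let $U_1$ be a star with $d$ leaves, rooted at its center. Form $U_m$ by making the root of $U_{\lfloor m/2\rfloor}$ a child of the root of $U_{\lceil m/2\rceil}$. The depth of $U_m$ is at most $1+\log_2m$, so situation (b) applies. Equations (10) and (15) give

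$$
\ln\tau(U_m)\ge m\,(d\ln\Lambda-C_\lambda\ln2d).
$$

A rooted tree of $s$ atoms, in which atom $v$ has $o_v$ children, occurs with probability at least $k^{s-1}e^{-ks}/\prod_vo_v!$. Each joining step multiplies $\prod_vo_v!$ by at most the size of the joined tree. Equation (14) therefore gives $\sum_v\ln o_v!\le m(\ln d!+C\ln2d)$ for $U_m$.

Given $t$, we choose the smallest $m$ for which the lower bound on $\tau(U_m)$ exceeds $2t$. Equations (7) and (8) then yield

$$
\nu_+\le\frac{(d+1)(k-\ln k)+\ln d!+C\ln2d}{d\ln\Lambda-C_\lambda\ln2d} \tag{16}
$$

for every $d$ large enough that the denominator is positive. This completes the proof of (i). Taking $d=\lceil\ln(1/k)\rceil$ and comparing with Eq. (3) proves (iv).

Equation (16) uses only finite clusters and holds for $k\ge1$ as well. The exponential and stretched-exponential regions in the phase diagram of Ref. [3] can therefore describe only transients of the SIS model, in line with the hub mechanism of Ref. [10]. At weak driving the relevant clusters are extremely rare, and they need not appear in a finite sample.

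### B. Existence of the exponent

Let $\lambda>\lambda_1$. Let $F(s,y)$ be the probability that the cluster has $s$ atoms and $\ln\tau\ge y$. We join $m$ such clusters by making the root of each an additional child of the preceding root.

For Poissonian offspring, singling out one child contributes a factor $k$ and leaves the distribution of the other children unchanged. The expected number of ways to decompose the random cluster in this manner is therefore $k^{m-1}F^m$. A decomposition is determined by its last root, so the probability that one exists is at least $k^{m-1}F^m/(ms)$. Using Eqs. (7), (8) and (15), and letting $m\to\infty$, we obtain

$$
\nu_+\le\frac{-\ln[kF(s,y)]}{y-C_\lambda\ln2s} \tag{17}
$$

whenever the denominator is positive.

Take a sequence of times along which $\rho(t)=t^{-\nu_-+o(1)}$. Clusters with $\tau<t/\ln^2t$ or $s>\ln^2t$ contribute less than any power of $t$, by Eqs. (7) and (6) respectively. Hence some $s\le\ln^2t$ satisfies

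$$
F(s,\ln t-2\ln\ln t)\ge t^{-\nu_-+o(1)}.
$$

Inserting this into Eq. (17) gives $\nu_+\le\nu_-$, which proves (ii).

### C. Strong-driving limit

We show that typical large trees have almost the same lifetime exponent as stars when $\lambda$ is large. We begin with small trees of arbitrary shape.

Consider a history that starts fully excited and is extinct by time $\theta$. It is specified by the final decay time of each atom and by a set of *holes*, which are intervals between a decay and the next re-excitation of an atom. Its probability density is the product of the jump rates times the exponential of minus the integrated escape rate. Each decay contributes a factor $1$. Each re-excitation of $v$ contributes at most $\lambda d_v$, where $d_v$ is its degree.

Let $X_v$ be the total time for which $v$ is excited. Two linked atoms are in different states for a time of at least $|X_u-X_v|$. The exponential factor is thus at most $\exp(-\lambda\sum_{\rm links}|X_u-X_v|)$.

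At fixed holes, the $X_v$ differ from the final decay times by constants. Integrating over $X_{\rm root}\in[0,\theta]$ and the $s-1$ differences gives at most $\theta(2/\lambda)^{s-1}$. Summing and integrating over $b$ unordered holes gives at most $(\lambda\theta^2\sum_vd_v/2)^b/b!$. Therefore

$$
1-S(\theta)\le\theta\,(2/\lambda)^{s-1}e^{\lambda s\theta^2}. \tag{18}
$$

Each link contributes the same factor $2/\lambda$, whatever the shape of the tree.

Now let $\lambda$ be large and take

$$
s\le L\equiv\Big\lfloor\tfrac14\big(\lambda/\ln^2\lambda\big)^{1/3}\Big\rfloor,\qquad \theta=\frac{4s\ln\lambda}{\lambda}.
$$

The fully excited state is left at rate $s$. Each excursion ends with either a return or extinction. During an excursion, the number $H$ of ground-state atoms rises at rate at most $s\le\lambda/4$ and falls at rate at least $\lambda$. Hence $e^{\lambda t/4}2^H$, stopped at the end of the excursion, is a supermartingale. An excursion thus outlasts $\theta$ with probability at most $e^{-\lambda\theta/4}=\lambda^{-s}$.

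Let $p$ be the probability that an excursion ends in extinction within time $\theta$. Since $s\theta\le1$, we have $1-S(2\theta)\ge(1-e^{-s\theta})p\ge s\theta p/2$. Equation (18) then gives $p\le(4e/s)(2/\lambda)^{s-1}$. Counting only the time spent fully excited, we find

$$
\tau\ge\frac{1}{s(p+\lambda^{-s})}\ge\frac1{12}\Big(\frac\lambda2\Big)^{s-1}\qquad(s\le L). \tag{19}
$$

We next cut a tree with $s>L$ into such pieces. Whenever a piece has more than $L$ atoms, we delete a centroid $v$, that is, an atom whose removal leaves components of at most half the size. Let $n_v$ be the size of the piece from which $v$ is deleted. This deletion creates at most $d_v$ components. Applying Eq. (13) in situation (a) at each step, and Eq. (19) to the final pieces, gives

$$
\ln\tau\ge s\ln\frac\lambda2-C\sum_{v\ \rm deleted}d_v\ln(\lambda n_v). \tag{20}
$$

The sum also absorbs the loss of $\ln(\lambda/2)$ per deleted atom and of $\ln6\lambda$ per final piece.

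In a uniformly random labeled tree, $d_v-1$ is binomial with parameters $s-2$ and $1/s$, by the Prüfer code. Thus $\mathbb E\,e^{d_v}\le e^e$, and at least half of all trees satisfy $\sum_ve^{d_v}\le31s$. We restrict attention to these.

Pieces with $2^j<n_v\le2^{j+1}$ are disjoint, so there are at most $s2^{-j}$ of them. By Jensen's inequality, the degrees of their centroids sum to at most $s2^{-j}\ln(31\cdot2^j)$. The sum in Eq. (20) is therefore at most

$$
s\sum_{2^{j+1}>L}2^{-j}\ln(31\cdot2^j)\ln(2^{j+1}\lambda)\le Cs\,\frac{\ln^2\lambda}{L}.
$$

It follows that at least half of all trees of any size $s>L$ have $\tau\ge e^{as}$, with

$$
a=\ln(\lambda/2)-C\lambda^{-1/3}\ln^3\lambda. \tag{21}
$$

Choosing $s=\lceil\ln(2t)/a\rceil$ in Eqs. (7) and (8) gives $\rho(t)\ge P_s/(4s)$, so $\nu\le c/a$. Together with Eq. (3) this gives

$$
a\le c/\nu\le\ln\Lambda\le\ln(\lambda/2)+2/\lambda,
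$$

which proves (iii).

We can now compare with Eq. (1) at the same $\lambda$. At strong driving the lifetime grows by a factor $\lambda/2$ per atom rather than $\lambda/e$. The ratio $\nu_{\rm est}/\nu$ tends to $-\ln(1-e^{-k})/c$, which is about $4.8$ at $k=0.5$ and $97$ at $k=0.9$. At the percolation threshold $\nu$ vanishes as $(1-k)^2$, as anticipated in Ref. [6], whereas $\nu_{\rm est}$ stays finite.

The chain approximation was intended for $k\ll1$. In that limit its numerator is correct to leading order, but Eq. (5) shows that the denominator must be replaced by $\ln\Lambda$.

## V. Rydberg Blockade and De-excitation

### A. Finite driving

Consider any dynamics in which an atom with $q$ excited network neighbors is excited at a rate of at most $\lambda q$, and leaves the Rydberg state at a rate of at least $1$. The rates may depend on the entire configuration. This allows for facilitated de-excitation, atom loss and blockade by other clusters.

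Such a process is obtained from the graphical construction by rejecting some arrows and adding decay events. Its excited set stays inside that of the SIS model, and hence

$$
\rho(t)\le t^{-c/\ln\Lambda+o(1)}. \tag{22}
$$

A lower bound on $\rho$ does not carry over in this way, because additional excitations can now suppress activity. We consider the *blockaded model*, in which an atom flips at rate $\lambda$ if exactly one neighbor is excited, in addition to decaying at rate $1$. It contains de-excitation, as well as the detuning of an atom by a second Rydberg neighbor that was discussed in Ref. [3].

In Appendix B we construct, for large $\lambda$, clusters of probability at least $e^{-Km}$ that survive for a time of order $e^m$, with $K=K(k,\lambda)$ and $m$ arbitrarily large. Equation (8) then gives $\nu_+\le K<\infty$. Together with Eq. (22), this proves (v).

### B. Saturated driving

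De-excitation does change the lifetimes. This can be seen exactly by taking $\lambda\to\infty$ at fixed $t$. The stimulated transitions are symmetric, so between decays they produce the uniform distribution on the configurations they connect.

First omit blockade, and let each excited neighbor flip an atom at rate $\lambda$. This is the annihilating branching process [15]. The flips connect all $2^s-1$ nonempty configurations of a cluster, and $s$ of these can die in one decay. Thus, for $t>0$,

$$
\lim_{\lambda\to\infty}\rho(t)=\sum_sP_s\,\frac{2^{s-1}}{2^s-1}\exp\Big(-\frac{st}{2^s-1}\Big)=t^{-c/\ln2+o(1)}. \tag{23}
$$

For a chain in the blockaded model, the flips move domain walls on $s+1$ bonds and conserve the number $j$ of excited domains. They connect all $\binom{s+1}{2j}$ configurations with that number. Decay in the interior of a domain raises $j$, and decay of an isolated excitation lowers it.

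Let $M_j^\pm$ count the pairs of a configuration with $j$ domains and a decay of either kind. Deleting the two bonds next to the decaying atom maps the pairs counted by $M_j^+$ and $M_{j+1}^-$ to $2j$ walls on $s-1$ bonds, with one marked position. That position lies in one of the $j$ excited intervals or in one of the $j+1$ ground-state intervals, respectively. The interval lengths are exchangeable, so $M_j^+/M_{j+1}^-=j/(j+1)$. With $M_1^-=s$, the mean absorption time of this birth-death process is

$$
\tau=\sum_{j\ge1}\frac{\binom{s+1}{2j}}{M_1^-}\prod_{i=1}^{j-1}\frac{M_i^+}{M_{i+1}^-}=\frac1s\sum_{j\ge1}\frac1j\binom{s+1}{2j}\simeq\frac{2^{s+2}}{s^2}. \tag{24}
$$

In both cases the lifetime saturates at a factor of $2$ per atom. Equation (4) should therefore be read as the exponent of the SIS model, and as a lower bound on the exponent once de-excitation is included.

## VI. Conclusion

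We have derived the Griffiths exponent of the SIS network model of a frozen Rydberg gas in two limits. At strong driving it is $(k-1-\ln k)/\ln(\lambda/2)$ throughout the non-percolating regime. At low density it is $\ln(1/k)/\ln\Lambda$ for any driving. The exponent exists for all $\lambda>\lambda_1$, and $c/\ln\Lambda$ is a lower bound at all rates, also with blockade. At strong driving, the density in the blockaded model is confined between two power laws.

Several questions remain open. We have only bounds on $\nu$ at intermediate $k$ and $\lambda$, and the constant in the error term of Eq. (4) has not been evaluated. The exponent of the blockaded model is not determined, and we have not shown that the two limits in Eq. (23) commute. Finally, our results concern asymptotically long times on the ER network. Exponents fitted at finite times may differ, and lower bounds on $\rho$ for the three-dimensional gas would require a treatment of spatial correlations and of the van der Waals tails.

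## Appendix A: Multiplication of lifetimes

We prove Eq. (13). If $\tau<2u$, it is trivial, since $\tau_i\le\tau\le B$ and $\tau\ge1$. Otherwise $S(u)\ge1/2$. Some single excitation then survives for a time $u$ with probability at least $1/(2s)$. By first reaching that atom, every single excitation does so with probability at least $h/(2s)$.

Let $G_t(v,w)$ be the probability of an excitation path from $v$ at time $0$ to $w$ at time $t$. Time reversal shows that it is symmetric. For $t\le u$ we therefore have $G_t(w,w)\ge\max_vG_{t/2}(w,v)^2\ge h^2/(4s^4)$. First reaching $w$ and then returning to it gives

$$
G_u(v,w)\ge\alpha\equiv h^3/(4s^4)\quad\text{for all }v,w. \tag{A1}
$$

We next show that a surviving process forgets its initial state. Let $Q(t)$ be the largest probability, over initial sets $A$, that the process from $A$ is alive at time $t$ but differs from the process started fully excited.

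Divide $[0,Ju]$ into $J$ slabs of length $u$. Let $f$ indicate a path from $A$ at time $0$ to $w$ at time $Ju$. Let $E_w$ be the event that $f=0$, although the process from $A$ survives and the fully excited process reaches $w$ at that time.

On $E_w$, some atom is reached from $A$ at the start of slab $j$, and some atom at the end of that slab is connected to $(w,Ju)$. Resampling the slab connects them with probability at least $\alpha$. Hence

$$
\alpha\,\mathbb P(E_w)\le\mathbb E\,{\rm Var}_jf, \tag{A2}
$$

where ${\rm Var}_j$ is the variance over slab $j$ with the others fixed.

We now use the Poisson form of the square-root bound on the total influence of a monotone event. Let $\mu$ be the intensity of marks and arrows, and $D_\omega f$ the change of $f$ when a point $\omega$ is added. The Poincaré inequality for Poisson processes states that ${\rm Var}f\le\int\mathbb E(D_\omega f)^2d\mu$ [16]. We apply it in each slab.

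Here $D_\omega f\in\{0,1\}$ for arrows and $D_\omega f\in\{0,-1\}$ for marks. Let $M$ be the number of arrows minus the number of marks. The Mecke formula [16] and the Cauchy–Schwarz inequality give

$$
\sum_j\mathbb E\,{\rm Var}_jf\le\int\mathbb E(D_\omega f)^2d\mu={\rm Cov}(f,M)\le\tfrac12\sqrt{Jus(1+2\lambda)}. \tag{A3}
$$

Summing Eq. (A2) over $j$ and $w$ shows that $Q(Ju)\le1/2$ for $J=\lceil us^3(1+2\lambda)/\alpha^2\rceil$. The Markov property and monotonicity imply $Q(t+t')\le Q(t)Q(t')$. Thus $Q(t_0)\le1/(12\tau)$ for $t_0=Ju\lceil\log_2(12\tau)\rceil$.

The last step follows the restart argument of Ref. [9]. Start a fully excited copy at each time $jt_0$. If the original process agrees with this copy at $(j+1)t_0$, and the copy survives to $(j+2)t_0$, then so does the original. Consequently

$$
1-S(\ell t_0)\le\ell\,[1-S(2t_0)+Q(t_0)].
$$

For $\ell=\lceil2\tau\rceil\le3\tau$ the left side is at least $1/2$, so $1-S(2t_0)\ge1/(12\tau)$.

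Extinction of the tree requires extinction of the independent processes confined to the subtrees. By Eq. (7), $1-S(2t_0)\le\prod_i(2t_0/\tau_i)$. Hence $\tau\ge\prod_i[\tau_i/(24t_0)]$.

Finally, $\tau\le e^{(1+2\lambda)s}$, since a unit time interval with a mark on every atom and no arrows ends all activity. Therefore $t_0\le C(1+\lambda)^2u^2s^{12}h^{-6}$, which proves Eq. (13).

## Appendix B: Long-lived clusters with blockade

Take a chain of $m$ hubs, each carrying $d=\lceil\lambda\rceil$ leaves. This cluster has probability at least $e^{-Km}$, by the formula in Sec. IV A. Call a hub *active* if it or one of its neighbors is excited, and set $\Theta=\ln^2\lambda$.

We claim that if hub $0$ is active at time $0$, then hubs $\pm1$ are active at time $\Theta$ with probability at least $1-\epsilon$, where $\epsilon\to0$ as $\lambda\to\infty$. The estimate is uniform in the initial state and in any non-anticipating behavior of hubs $\pm3$. Hubs missing at the ends of the chain count as unexcited, and nothing is required of them.

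We call the following events *accidents*:

1. A hub with $|i|\le2$ leaves the Rydberg state while at most one of its leaves is excited.
2. The only excited neighbor of an unexcited hub with $|i|\le1$ decays spontaneously.

Before the first accident, the five hubs leave the Rydberg state only by spontaneous decay. The expected number of their excited periods up to that accident or time $\Theta$ is thus at most $5(\Theta+1)$.

While a hub is excited, its leaves are independent two-level systems with upward rate $\lambda$ and downward rate $\lambda+1$. After a time $t$, each is excited with probability at least $p(t)=\min(\lambda t,1)/4$. If at most one leaf is excited, one of two fixed halves of the leaves is empty. An excited period therefore ends in an accident of the first kind with probability at most

$$
(\lambda+1)\int_0^\Theta2\,[1-p(t)]^{\lfloor d/2\rfloor}dt=O(1/\lambda). \tag{B1}
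$$

Accidents of the second kind occur at rate $1$ in states where the hub itself becomes excited at rate $\lambda$. The probability that the first accident is of this kind is thus at most $5(\Theta+1)/\lambda$. Altogether, an accident occurs with probability $O(\Theta/\lambda)$.

Without accidents, an active hub with $|i|\le1$ stays active. It therefore suffices that hub $0$ is excited at some time before $\Theta$. Suppose that it is not.

Except with probability $de^{-\Theta/2}$, its leaves have all decayed by time $\Theta/2$. From then on, at least one of the hubs $\pm1$ is always excited. Set $\delta=\lambda^{-1/2}$. Either hub $1$ is unexcited throughout $[\Theta/2,\Theta/2+\delta]$, or it is excited at some point in this interval. In the latter case it decays within a further time $\Theta/4$, except with probability $e^{-\Theta/4}$. It then remains blocked until its number of excited leaves falls from two to one, which takes longer than $\delta$ except with probability at most $2\delta$.

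In both cases hub $0$ has exactly one excited neighbor for a time $\delta$. It avoids excitation during such a time with probability at most $e^{-\lambda\delta}$. All of these probabilities vanish as $\lambda\to\infty$, which proves the claim.

Call $(i,j)$, with $i+j$ even, *bad* if hub $i$ is active at time $j\Theta$ but an adjacent hub is inactive at time $(j+1)\Theta$. Consider the largest conditional probability of this failure, over all behaviors of hubs $i\pm3$, as a function of time and of the state of the five central hubs and their leaves. Under the true dynamics it is a supermartingale. For hubs at least eight apart these supermartingales have no common jumps, so their product is a supermartingale too. Using the Markov property between rows, any $r$ sites that are separated in this way within each row are all bad with probability at most $\epsilon^r$.

We finish with the contour argument of oriented percolation [17]. If activity has ended by time $j\Theta$, a dual contour of length $\ell\ge m-1$ crosses the strip and bounds the sites reached from the initial row. At least half of its steps cross blocked upward bonds, so it meets at least $\ell/4$ bad sites. At least $\ell/16$ of these are suitably separated. There are at most $2j\,3^\ell$ such contours, and so

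$$
1-S(j\Theta)\le2j\sum_{\ell\ge m-1}\big(3\epsilon^{1/16}\big)^\ell\le Cje^{-m} \tag{B2}
$$

for large $\lambda$. The cluster thus survives for a time of order $e^m$ with probability at least $1/2$.
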